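\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Definition}[Lemma]{Definition}
\newenvironment{Proof}{\begin{trivlist}\item[]{\bf Proof. }}{\hspace*{\fill}$\Box$\end{trivlist}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{\bf Stability of discrete dark solitons and vortices \\ in nonlinear Schr\"odinger lattices of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The eigenvalue count of Pelinovsky and Kevrekidis [J. Phys. A {\bf 41}, 185206 (2008)] is extended from real dark solitons on a chain to complex states of the defocusing discrete nonlinear Schr\"odinger equation in any dimension. On an explicit range of couplings $\epsilon$, one index bounds the number of unstable eigenvalues. The bound is attained by all real states, and by nondegenerate complex states near the anti-continuum limit. We deduce the spectral stability of discrete vortices in two and three dimensions, a question left open in that paper. The planar on-site vortex of charge one is stable for $\epsilon<1/32$, to be compared with the numerical threshold $0.0395$. We also prove that the stable solitons and planar vortices withstand perturbations of size $\delta$ for times $\delta^{-M}$, with $M$ of order $\epsilon^{-1/2}$, and that the off-site vortex withstands them for all time.
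\end{abstract}

This paper concerns the defocusing discrete nonlinear Schr\"odinger (DNLS) equation on the $d$-dimensional lattice,
\begin{equation}\label{NLS}
i\dot u_n+\epsilon(\Delta u)_n-|u_n|^2u_n=0,\qquad (\Delta u)_n=\sum_{m\sim n}(u_m-u_n),
\end{equation}
where $n\in\Z^d$, $\epsilon>0$, and $m\sim n$ runs over the $2d$ nearest neighbours of $n$. Standing waves $u_n(t)=\phi_ne^{-it}$ are given by the bounded complex solutions of
\begin{equation}\label{stat}
(|\phi_n|^2-1)\phi_n=\epsilon(\Delta\phi)_n .
\end{equation}
We study {\em dark} states, for which $\phi_n$ is small on a finite set $U_0$ of empty sites and is close to the unit circle elsewhere.

Pelinovsky and Kevrekidis \cite{PK} treated real solutions on $\Z$ that tend to $\pm1$. Their index can be written as
\begin{equation}\label{N0}
N_0=\#\{\mbox{consecutive nonempty sites } m<m' :\ (-1)^{m'-m-1}\phi_m\phi_{m'}<0\}.
\end{equation}
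They proved that, below an unspecified coupling that depends on the configuration, the linearization has $|U_0|$ pairs of imaginary eigenvalues of negative Krein signature and $N_0$ pairs of real eigenvalues. Their proof uses Sturm theory and a splitting into two scalar operators. Neither tool is available for vortices, and they left the stability of vortices in two and three dimensions as an open problem.

Dark solitons have been observed in waveguide arrays \cite{Smirnov}, and dark vortices are expected in planar arrays and in condensates in optical lattices \cite{CJKL}. Cuevas, James, Kevrekidis and Law \cite{CJKL} computed the on-site vortices of charge one and two on finite squares and found them stable up to $\epsilon\approx0.0395$ and $\epsilon\approx0.0425$, respectively. Stable vortex pairs were found numerically in \cite{BCK}. Following \cite{PE}, Bramburger \cite{B} constructed plaquette-centred rotating waves for weakly coupled dissipative lattices, whose stationary equation includes (\ref{stat}). Bright vortices, for which only finitely many phases matter, were analysed in \cite{PKF}. Recent work on dark solitons \cite{LKP} addresses the continuum limit in one dimension by formal asymptotics. We know of no earlier proof that these dark vortices are stable under (\ref{NLS}) on the infinite lattice.

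Theorems \ref{count} and \ref{complex} below give the eigenvalue count in any dimension, and they contain the theorem of \cite{PK}. Theorem \ref{nonlinear} passes from spectral to nonlinear stability, and Theorem \ref{vortices} treats vortices. The principle of subtracting eigenvalues of negative Krein signature from a Morse index comes from \cite{CP,KKS}. We prove the version needed here, because the continuous spectrum has no gap at the origin.

Put $h=2d\epsilon$ and $r_n=|\phi_n|$. Let $(W\phi)_n=\epsilon\sum_{m\sim n}\phi_m$, so that $\|W\|=h$ and (\ref{stat}) reads $(r_n^2-1+h)\phi_n=(W\phi)_n$.

\begin{Lemma}\label{bounds}
Every bounded solution of (\ref{stat}) satisfies $r_n\le1$ and $r_n(1-r_n)\le h$.
\end{Lemma}

\begin{Proof}
The supremum $R$ of $r_n$ satisfies $R(R^2-1+h)\le hR$, so $R\le1$. Hence $r_n(1-h-r_n^2)\le h$, which factors as $(1+r_n)(r_n(1-r_n)-h)\le0$.
\end{Proof}

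Define $U_0=\{n:r_n<\frac12\}$ and $U=\Z^d\setminus U_0$. Let $\beta=\max_{U_0}r_n$, with $\beta=0$ if $U_0$ is empty. Our standing assumption is
\begin{equation}\label{G}
U_0\mbox{ is finite, and either } h\le\tfrac19, \mbox{ or } h<\tfrac18 \mbox{ and } \beta=0 .
\end{equation}
Lemma \ref{bounds} then gives $r_n>0.85$ on $U$ and $\beta\le\min\{2h,0.13\}$. It follows that
$$
\omega_s:=2\sqrt{h(1+h)}\ <\ \omega_f:=1-2h-3\beta^2 .
$$
Indeed, $\omega_s<0.703$ and $\omega_f>0.727$ in the first case of (\ref{G}), and $\omega_s<\frac34<\omega_f$ in the second. All the branches of \cite{PK} exist on the whole range $h\le\frac19$, by the usual contraction argument (cf.\ \cite{ABK}): the cubic $x^3-(1-h)x$ has three inverse branches on $[-h,h]$, each with Lipschitz constant less than $1/h$.

In the frame rotating with $e^{-it}$, equation (\ref{NLS}) is $i\dot u_n=\partial E/\partial\bar u_n$, where
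$$
E(u)=\epsilon\sum_{\rm edges}|u_m-u_n|^2+\frac12\sum_n(1-|u_n|^2)^2 .
$$
The quadratic part of $E(\phi+v)-E(\phi)$ is
$$
Q(v)=\epsilon\sum_{\rm edges}|v_m-v_n|^2+\sum_n(r_n^2-1)|v_n|^2+2\sum_n({\rm Re}\,\bar\phi_nv_n)^2 .
$$
For $f=(v,\bar v)$ we have $2Q(v)=\langle\cL f,f\rangle$, and the linearized equation is $i\dot f=Tf$, with
$$
T=\sigma\cL,\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\cL=\begin{pmatrix}-\epsilon\Delta+2r^2-1&\phi^2\\ \bar\phi^2&-\epsilon\Delta+2r^2-1\end{pmatrix}
$$
acting in $\ell^2(\Z^d;\C^2)$. A point $\omega$ of the spectrum of $T$ corresponds to the stability eigenvalue $\lambda=-i\omega$. The operator $T$ is symmetric for the form $\langle\cL\cdot,\cdot\rangle$, and it anticommutes with the map $(f_1,f_2)\mapsto(\bar f_2,\bar f_1)$.

\begin{Lemma}\label{gap}
Under (\ref{G}), the spectrum of $T$ lies in the union of the sets $\{|\omega|\le\omega_s\}$ and $\{\omega_f\le|\omega|\le1\}$. The corresponding spectral subspaces $X_s$ and $X_f$ are orthogonal for the forms of both $\sigma$ and $\cL$. Moreover, $\dim X_f=2|U_0|$ and $\cL$ is negative definite on $X_f$.
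\end{Lemma}

\begin{Proof}
Write $\cL=D-W$. Here $D$ consists of $2\times2$ blocks $D_n$ with diagonal entries $a=h+2r^2-1$ and off-diagonal entries of modulus $b=r^2$, where $r=r_n$. On the circle $|\omega|=x$, the matrix $D_n-\omega\sigma$ has constant Hilbert--Schmidt norm and has determinant $a^2-b^2-\omega^2$. Its least singular value is therefore smallest where $|a^2-b^2-\omega^2|$ is smallest, that is, at $\omega=x$ or at $\omega=ix$. So this singular value is at least the smaller of
\begin{equation}\label{sing}
\Big|\,|a|-\sqrt{b^2+x^2}\,\Big|\qquad\mbox{and}\qquad\sqrt{a^2+x^2}-b .
\end{equation}
On $U$ we have $a>0$, and Lemma \ref{bounds} gives
\begin{align*}
(a+h)^2-b^2&=(r^2-1+2h)(3r^2-1+2h)\le\omega_s^2,\\
(b+h)^2-a^2&=(1-r^2)(3r^2-1+2h)\le h(1+r^{-1})(3r^2-1+2h)\le\omega_s^2 .
\end{align*}
The last step holds because the product increases with $r$. Thus both numbers in (\ref{sing}) exceed $h$, uniformly on $U$, when $x>\omega_s$. On $U_0$ we have $a<0$, $|a|\le1-h$ and $|a|-b\ge\omega_f+h$. There both numbers exceed $h$ when $x<\omega_f$ or $x>1$.

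It follows that, for every $t\in[0,1]$, the operator $T_t=\sigma(D-tW)$ has no spectrum with $\omega_s<|\omega|<\omega_f$ or $|\omega|>1$. Its Riesz projection $P_t$ for the outer annulus is norm continuous in $t$. At $t=0$ it projects onto the vectors supported in $U_0$, on which $D$ is negative definite.

Since $T_t^*=\sigma T_t\sigma$, we have $P_t^*=\sigma P_t\sigma$. So the range and the kernel of $P_t$ are $\sigma$-orthogonal. Being invariant, they are also orthogonal for $D-tW$. The form of $\sigma$ is nondegenerate on the range and $T_t$ is invertible there. Hence the form of $D-tW$ is nondegenerate on the range for every $t$, and it stays negative definite up to $t=1$.
\end{Proof}

\begin{Definition}
Let $\ind$ denote the maximal dimension of a subspace on which a form is negative definite. The index of the dark state is $N=\ind\cL-2|U_0|$. An eigenvalue has negative Krein signature if $\cL$ is negative definite on its eigenspace. The state is spectrally stable if there is no spectrum with ${\rm Re}\,\lambda>0$.
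\end{Definition}

By Lemma \ref{gap}, $N$ is the index of $\cL$ on $X_s$.

\begin{Theorem}\label{count}
Let $d\ge1$, and let $\phi$ be a bounded complex solution of (\ref{stat}) that satisfies (\ref{G}) and has $N<\infty$.
\begin{itemize}
\item[(i)] Outside the disc $|\lambda|\le\omega_s$, the spectrum consists of exactly $|U_0|$ pairs of semisimple imaginary eigenvalues of negative Krein signature, with $\omega_f\le|\lambda|\le1$.
\item[(ii)] The spectrum in ${\rm Re}\,\lambda>0$ consists of at most $N$ eigenvalues, counted with algebraic multiplicity.
\item[(iii)] If $\phi$ is real, there are exactly $N$ of them, and they are real. If also $d=1$, then $N=N_0$.
\end{itemize}
\end{Theorem}

\begin{Proof}
(i) On $X_f$, the operator $T$ is self-adjoint for the inner product $-\langle\cL\cdot,\cdot\rangle$.

(ii) Let $\sigma_s$ and $B$ be the compressions of $\sigma$ and $\cL$ to $X_s$. By the $\sigma$-orthogonality in Lemma \ref{gap}, $\sigma_s$ is invertible, and $T=\sigma_s^{-1}B$ on $X_s$. Split $B=B_+-B_-$ into its positive and negative parts, so that $B_-$ has rank $N$. The operator $\sigma_s^{-1}B_+$ has the same nonzero spectrum as $B_+^{1/2}\sigma_s^{-1}B_+^{1/2}$, so its spectrum is real. By the analytic Fredholm theorem, the nonreal spectrum of $T$ consists of isolated eigenvalues of finite multiplicity.

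Let $V$ be a finite sum of root subspaces with ${\rm Im}\,\omega>0$. Root subspaces for $\omega$ and $\omega'$ are $\cL$-orthogonal unless $\omega'=\bar\omega$, so the form of $B$ vanishes on $V$. If $\dim V>N$, some nonzero $f\in V$ has $B_-f=0$. Then $\langle B_+f,f\rangle=0$, so $Bf=0$ and $Tf=0$. This is impossible, since $T$ is invertible on $V$.

(iii) For real $\phi$, the variables $(p,q)=(f_1+f_2,f_1-f_2)/\sqrt2$ turn $\cL$ into $L_+\oplus L_-$ and $T$ into $(p,q)\mapsto(L_-q,L_+p)$, where
$$
L_+=h+3\phi^2-1-W,\qquad L_-=h+\phi^2-1-W .
$$
The diagonal of $L_+$ exceeds $h+1$ on $U$ and is less than $-h$ on $U_0$. So $L_+$ is invertible and $\ind L_+=|U_0|$.

As spectral subspaces of $T^2=L_-L_+\oplus L_+L_-$, the spaces $X_f$ and $X_s$ split into $X_f^+\oplus X_f^-$ and $X_s^+\oplus X_s^-$. The operator $L_+$ maps $X_f^+$ onto $X_f^-$ and $X_s^+$ onto $X_s^-$. Thus $X_f^+$ has dimension $|U_0|$ and exhausts the index of $L_+$. It follows that $L_+$ is uniformly positive on $X_s^+$, and that $L_-$ has index $N$ on $X_s^-$. On $X_s^+$, the operator $L_-L_+$ is self-adjoint for the inner product $\langle L_+\cdot,\cdot\rangle$. Its form is $\langle L_-L_+p,L_+p\rangle$, which has index $N$. Hence it has exactly $N$ negative eigenvalues $-\lambda^2$.

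Now let $d=1$. The block of $L_-$ on $U_0$ is negative definite, so $N$ is the index of the Schur complement $L_U$ of $L_-$ on $U$. This operator couples only consecutive sites $m<m'$ of $U$. Let $B_{mm'}$ be the block of $L_-$ on the $\ell=m'-m-1$ sites between them. Cramer's rule gives the coupling $-\epsilon^{\ell+1}/\det B_{mm'}$, with determinant $1$ if $\ell=0$. Since $L_-\phi=0$ implies $L_U\phi=0$, every finitely supported real $\eta$ satisfies
\begin{equation}\label{chain}
\langle L_U(\phi\eta),\phi\eta\rangle=\sum c_{mm'}(\eta_{m'}-\eta_m)^2,\qquad
c_{mm'}=\frac{\epsilon^{\ell+1}\phi_m\phi_{m'}}{\det B_{mm'}} .
\end{equation}
The determinant has sign $(-1)^\ell$, so exactly $N_0$ weights are negative, and $N\le N_0$. Conversely, arbitrary jumps of $\eta$ may be prescribed on the negative links. A long linear ramp then returns $\eta$ to zero at arbitrarily small cost. Hence $N=N_0$.
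\end{Proof}

The phase of a dark state can drift over long distances at almost no cost in energy. For existence and for nonlinear stability we therefore replace $\ell^2$ by a homogeneous energy space, as Hudson and Ortner \cite{HO} did for dislocations. Let $\psi$ be a reference state with $\psi_n=R_ne^{i\theta_n}$ and $\frac12\le R_n\le1$ on $U$. Fix a site $*\in U$ and write
\begin{equation}\label{coord}
u_n=(R_n^2+\rho_n)^{1/2}e^{i(\theta_n+\eta_n)}\quad(n\in U),\qquad
u_n=(\psi_n+z_n)e^{i\eta_*}\quad(n\in U_0),
\end{equation}
with one modification: $\rho_*$ is the change of $|u_*|^2+\sum_{U_0}|u_n|^2$, not of $|u_*|^2$ alone. With this choice the coordinates are canonical. By the chain rule,
\begin{equation}\label{ham}
\dot\rho_n=\partial E/\partial\eta_n,\qquad\dot\eta_n=-\partial E/\partial\rho_n,\qquad i\dot z_n=\partial E/\partial\bar z_n .
\end{equation}
Consider the connected graph on $U$ formed by the lattice edges inside $U$, together with edges from $*$ to the sites adjacent to $U_0$. Let $\xi=\nabla\eta$ be the differences of $\eta$ along its edges, and let $H$ be the $\ell^2$-closure of the gradients of finitely supported $\eta$. The energy space is the real Hilbert space
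$$
Y=\ell^2(U)\times H\times\C^{U_0},\qquad y=(\rho,\xi,z).
$$
A point $y$ determines $u$ up to a constant phase, and small $\ell^2$ perturbations of $\psi$ give small $y$.

The difference $E(u)-E(\psi)$ is a formal sum of site and edge terms. Each is an analytic function of a bounded number of components of $y$, with uniform bounds. If $\psi=\phi$ solves (\ref{stat}), the linear parts of these terms cancel for finitely supported $(\rho,\eta,z)$. Dropping them, we get an analytic function $E(y)=E_2(y)+O(\|y\|^3)$ on a ball of $Y$. Then (\ref{ham}) becomes $\dot y=JE'(y)$, with a constant, bounded, skew-adjoint operator $J$.

The linearization of (\ref{coord}) is a bounded injection $\iota:\ell^2\to Y$ with dense range. It intertwines the linearized flows and satisfies $E_2(\iota v)=Q(v)$. In particular, $\ind E_2=\ind\cL$.

\begin{Definition}\label{coercive}
The state $\phi$ is coercive if $E_2(y)\ge c\|y\|^2$, for some $c>0$, on a closed subspace of $Y$ of codimension $2|U_0|$.
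\end{Definition}

A coercive state has $N=0$, so it is spectrally stable by Theorem \ref{count}. The next theorem computes $N$ for complex states from their limiting phases and shows that the bound (ii) is attained. The reduction to the phases is in the spirit of \cite{CJKL,PKF}, where finitely many phases are involved.

\begin{Theorem}\label{complex}
Let $U_0$ be finite, with connected complement $U$. Let $\theta:U\to\R/2\pi\Z$ satisfy
\begin{equation}\label{XY}
\sum_{m\sim n,\ m\in U}\sin(\theta_m-\theta_n)=0\quad(n\in U),\qquad
\sum_{{\rm edges\ in\ }U}\big(1-\cos(\theta_m-\theta_n)\big)^2<\infty .
\end{equation}
Suppose that the form
$$
\langle K\eta,\eta\rangle=\sum_{{\rm edges\ in\ }U}\cos(\theta_m-\theta_n)(\eta_m-\eta_n)^2
$$
defines an invertible operator on $H$. Let $\mu_1,\dots,\mu_k$ be the negative eigenvalues of $K$ in $\ell^2(U)$, repeated according to multiplicity. Then, for small $\epsilon>0$, the state equal to $e^{i\theta}$ on $U$ and to $0$ on $U_0$ continues to a solution of (\ref{stat}). This solution has $N=k$ and exactly $k$ unstable eigenvalues,
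$$
\lambda_j=\sqrt{-2\epsilon\mu_j}\,(1+o(1)),\qquad\epsilon\to0 .
$$
If $k=0$, it is coercive.
\end{Theorem}

\begin{Proof}
The number $k$ is finite because only finitely many cosines are negative. Take the limiting state as $\psi$ in (\ref{coord}) and write $E=E^{(0)}+\epsilon E^{(1)}$. The on-site part $E^{(0)}$ does not depend on $\xi$ and equals $\frac12\|\rho\|^2-\|z\|^2+O(\|y\|^3)$.

The linear part of $E^{(1)}$ is a bounded functional on $Y$. Indeed, the $\eta$-derivatives cancel by the first condition in (\ref{XY}), the $\rho$-derivatives are square summable by the second, and only finitely many terms involve $z$. So $E^{(1)}$ is analytic on a ball of $Y$. Also $\partial_\xi E^{(1)}(0)=0$, and the quadratic part of $E^{(1)}$ in $\xi$ alone is $\langle K\eta,\eta\rangle$.

Consider the system
$$
\partial_{(\rho,z)}(E^{(0)}+\epsilon E^{(1)})=0,\qquad\partial_\xi E^{(1)}=0 .
$$
It holds at $y=0$, $\epsilon=0$, where its Jacobian is block triangular with invertible diagonal blocks. The implicit function theorem gives a critical point $y(\epsilon)=O(\epsilon)$, and hence a solution of (\ref{stat}). After moving the origin to $y(\epsilon)$, we have
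\begin{equation}\label{hess}
E_2=\tfrac12\|\rho\|^2-\|z\|^2+\epsilon\langle K\eta,\eta\rangle+O(\epsilon)\|(\rho,z)\|\,\|y\|+O(\epsilon^2)\|\xi\|^2 .
\end{equation}
In the variables $(\rho,\chi,z)$ with $\chi=\sqrt\epsilon\,\eta$, this is an $O(\sqrt\epsilon)$ perturbation of a fixed invertible form of index $2|U_0|+k$. So $N=k$. If $k=0$, then $E_2$ is coercive on the subspace $z=0$.

By (\ref{ham}) and (\ref{hess}), the linearized equations in $\ell^2$ are
$$
\dot\rho=\sqrt\epsilon\,\big(2K\chi+O(\sqrt\epsilon)\big),\qquad
\dot\chi=\sqrt\epsilon\,\big(-\rho+O(\sqrt\epsilon)\big),\qquad
\dot z=iz+O(\sqrt\epsilon),
$$
where the errors are linear in $(\rho,\chi,z)$ and are measured in operator norm. Divide the generator by $\sqrt\epsilon$ and eliminate $z$. The resolvent of the rescaled generator converges in norm to $(\zeta-A_1)^{-1}\oplus0$, where $A_1(\rho,\chi)=(2K\chi,-\rho)$. The convergence is locally uniform for $\zeta$ outside the spectrum of $A_1$. Since $A_1^2=-2K\oplus(-2K)$, the spectrum of $A_1$ in the right half-plane consists of the eigenvalues $\sqrt{-2\mu_j}$. The Riesz projections around them converge in norm, which gives $k$ unstable eigenvalues with the stated asymptotics. By Theorem \ref{count}(ii) there are no others.
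\end{Proof}

For the inter-site dark soliton, $\theta$ jumps by $\pi$ across one edge and $\mu_1=-\frac43$. This recovers the rate $\sqrt{8\epsilon/3}$ found in \cite{PK}.

If $U_0$ is not empty, the state is a saddle of the energy, and conservation of $E$ does not give nonlinear stability. However, the negative directions oscillate faster than the background. We exploit this with a normal form of the kind used for high-frequency modes in \cite{BGG} and for bright breathers in \cite{Bam}.

\begin{Theorem}\label{nonlinear}
Let $\phi$ be coercive and satisfy (\ref{G}), and let $M\ge1$ be an integer with $M<\omega_f/\omega_s$. There are constants $C,\delta_0>0$, depending on $\phi$ and $\epsilon$, such that $\|y(0)\|\le\delta\le\delta_0$ implies
$$
\|y(t)\|\le C\delta\qquad\mbox{for}\quad|t|\le C^{-1}\delta^{-M}.
$$
If $U_0=\varnothing$, the bound holds for all $t\in\R$.
\end{Theorem}

Note that $\omega_f/\omega_s\sim(8d\epsilon)^{-1/2}$ as $\epsilon\to0$.

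\begin{Proof}
If $U_0=\varnothing$, then $E$ is a Lyapunov function. Otherwise let $A=JE''(0)$, which is skew for the form $E_2$. Let $Y_f$ be the image under $\iota$ of $\{v:(v,\bar v)\in X_f\}$, and let $Y_s$ be its $E_2$-orthogonal complement. Both subspaces are invariant under $A$.

The subspace $Z$ of Definition \ref{coercive} is complementary to $Y_f$, because $E_2$ is negative definite on $Y_f$. Write $y\in Y_s$ as $y'+g$ with $y'\in Z$ and $g\in Y_f$. Then $E_2(y)=E_2(y')-E_2(g)\ge c\|y\|^2$ for some $c>0$. So $A$ is skew-adjoint on $Y_s$ for an equivalent inner product. The vectors $y=\iota v$ with $(v,\bar v)\in X_s$ are dense in $Y_s$, and they satisfy $\limsup\|A^jy\|^{1/j}\le\omega_s$ by Lemma \ref{gap}. By the spectral theorem, the spectrum of $A$ on $Y_s$ lies in $i[-\omega_s,\omega_s]$.

The complexification of $Y_f$ splits as $Y_+\oplus Y_-$, where $A$ has its spectrum in $\pm i[\omega_f,1]$ on $Y_\pm$. Let $y_f$ be the component of $y$ in $Y_f$, put $|A|=(-A^2)^{1/2}$ on $Y_f$, and define
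$$
I(y)=-E_2(|A|^{-1/2}y_f)\ \ge\ -E_2(y_f).
$$
The Hamiltonian vector field of $I$ is $-A|A|^{-1}y_f$. Its flow multiplies $Y_\pm$ by $e^{\mp it}$, fixes $Y_s$, and preserves $E_2$. The form $E_2+2I$ is coercive on all of $Y$.

We now normalize the terms $E_k$ of degree $k=3,\dots,M+1$, one after another. Use the bracket $\{F,G\}=\langle F',JG'\rangle$. View $E_k$ as a bounded symmetric $k$-linear form, and split each argument along $Y_+\oplus Y_-\oplus Y_s$. Consider a block with $p$, $q$ and $s$ arguments in these three spaces. If $p=q$, the block is invariant under the flow of $I$.

On each block, the map $F\mapsto\{F,E_2\}$ is a sum of $k$ commuting operators, given by $A$ acting in one argument. Its spectrum is therefore contained in the sum of their spectra. If $p>q$, every point of this spectrum has imaginary part at least
$$
p\omega_f-q-s\omega_s\ \ge\ \omega_f-(2q+s)\omega_s\ \ge\ \omega_f-(k-1)\omega_s\ >\ 0 .
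$$
Here we used $1-\omega_f\le2h+12h^2\le2\omega_s$ and $2q+s\le k-1$. The case $p<q$ is the complex conjugate. So there is a unique bounded homogeneous polynomial $F_k$, with no blocks $p=q$, such that $\{F_k,E_2\}$ is the sum of the blocks of $E_k$ with $p\ne q$. By uniqueness, $F_k$ is real. Its time-one flow is analytic near $0$ and preserves the bracket. It removes these blocks and leaves the terms of lower degree unchanged.

In the final coordinates $\tilde y=y+O(\|y\|^2)$, the Taylor polynomial of $E$ of degree $M+1$ commutes with $I$. Hence $dI(\tilde y)/dt=O(\|\tilde y\|^{M+2})$. The function $V=E+2I(\tilde y)$ is comparable to $\|y\|^2$ near $0$ and satisfies $|\dot V|\le CV^{1+M/2}$. Therefore $V(t)\le2V(0)$ for $|t|\le cV(0)^{-M/2}$.
\end{Proof}

\begin{Remark}\label{unstable}
An equilibrium of a $C^2$ vector field on a Banach space is Lyapunov unstable if its linearization has spectrum in the open right half-plane \cite{DK}. Since $\iota$ is injective, every unstable eigenvalue in Theorems \ref{count} and \ref{complex} is an eigenvalue of $A$. It therefore causes nonlinear instability in $Y$.
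\end{Remark}

To treat vortices at explicit values of $\epsilon$, we use a lattice form of the Landau criterion for superflow. For an edge $e=(n,m)$ in $U$, write $\bar\phi_n\phi_m=c_e+ij_e$ and $\nabla_e\eta=\eta_m-\eta_n$. Multiplying (\ref{stat}) by $\bar\phi_n$ gives
\begin{equation}\label{current}
(r_n^2-1+h)r_n^2=\epsilon\sum_{m\sim n}{\rm Re}\,\bar\phi_n\phi_m,\qquad\sum_{m\sim n}{\rm Im}\,\bar\phi_n\phi_m=0 .
\end{equation}

\begin{Lemma}\label{landau}
Assume (\ref{G}). Let $U$ be connected, let $\phi=0$ on $U_0$, and let $c_e\ge0$ on all edges in $U$. Put $\mathcal C(\eta)=\sum c_e(\nabla_e\eta)^2$. Suppose that there are $\kappa,\Lambda>0$ such that, for all finitely supported $\eta$,
$$
\kappa\sum(\nabla_e\eta)^2\le\mathcal C(\eta),\qquad\sum j_e^2(\nabla_e\eta)^2\le\Lambda\,\mathcal C(\eta).
$$
If $h\Lambda<\inf_Ur_n^4$, then $\phi$ is coercive.
\end{Lemma}

\begin{Proof}
Take $v$ finitely supported in $U$, which corresponds to $z=0$. Write $v=\phi w$ with $w=\alpha+i\eta$, so that $\rho=2r^2\alpha$. The first identity in (\ref{current}) gives
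$$
Q(v)=2\sum_Ur_n^4\alpha_n^2+\epsilon\sum_e\big[c_e|w_m-w_n|^2+2j_e\,{\rm Im}\,\bar w_nw_m\big].
$$
We have ${\rm Im}\,\bar w_nw_m=(\alpha_n+\alpha_m)\nabla_e\eta-\nabla_e(\alpha\eta)$. The last term drops out of the sum, by the second identity in (\ref{current}). Since $\sum_e(\alpha_n+\alpha_m)^2\le4d\|\alpha\|^2$, we obtain
$$
Q(v)\ge2\Big(\inf_Ur_n^4\Big)\|\alpha\|^2-2\sqrt{2h\Lambda}\,\|\alpha\|\sqrt{\epsilon\,\mathcal C(\eta)}+\epsilon\,\mathcal C(\eta).
$$
The right side is a positive definite form in $\|\alpha\|$ and $\sqrt{\mathcal C(\eta)}$. As $U$ is connected, $\mathcal C(\eta)$ controls $\|\xi\|^2$.
\end{Proof}

Now let $d=2$, so that $h=4\epsilon$, and regard sites as complex numbers. We consider three vortices of charge $S$:
\begin{itemize}
\item[(a)] the on-site vortex with $S=1$, on $\Z^2$;
\item[(b)] the off-site vortex with $S=1$, on the shifted lattice $(\Z+\frac12)^2$;
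\item[(c)] the on-site vortex with $S=2$, on $\Z^2$.
\end{itemize}
Let $O$ be the set of sites $n\ne0$ with $0\le\arg n\le\pi/4$. The reduction to this octant goes back to \cite{B,PE}.

\begin{Lemma}\label{exist}
Let $h\le\frac18$. In each of the three cases, (\ref{stat}) has a bounded solution with
$$
\phi_{in}=i^S\phi_n,\qquad\phi_{\bar n}=\bar\phi_n,\qquad r_n^2\ge1-h\ \ (n\ne0),\qquad0\le\arg\phi_n\le\frac{S\pi}4\ \ (n\in O).
$$
For any such solution, $r_n\to1$ as $|n|\to\infty$ and the winding number is $S$. In the on-site cases, $\phi_0=0$.
\end{Lemma}

\begin{Proof}
The symmetries force $\phi_0=0$, $\phi_n\in\R$ on the axis, and $\phi_n\in e^{iS\pi/4}\R$ on the diagonal. Fix $\phi_n=e^{iS\arg n}$ outside a large square. Among symmetric states, minimize the sum of those terms of $E$ that involve sites of the square. Up to symmetry, each edge either has both ends in $O\cup\{0\}$ or, in case (b), joins some $n\in O$ to $\bar n$. An edge of the latter kind contributes $4\epsilon({\rm Im}\,\phi_n)^2$.

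Fold the values on $O$ into the sector $0\le\arg\phi\le S\pi/4$. For $S=2$ use the map $x+iy\mapsto|x|+i|y|$, and for $S=1$ use $x+iy\mapsto\max(|x|,|y|)+i\min(|x|,|y|)$. The folding is $1$-Lipschitz, preserves moduli and constraints, and does not increase $|{\rm Im}\,\phi_n|$. So some minimizer maps $O$ into the sector. The gradient of the energy at a symmetric state is symmetric, so this minimizer solves (\ref{stat}) in the square. It satisfies $r_n\le1$, as in Lemma \ref{bounds}.

All phase jumps across edges are at most $\pi/2$. Vary the common modulus $s$ on the orbit of one site $n\ne0$ of the square, keeping the phases fixed. If $\phi_n=0$, use any admissible phase in the sector. Per site of the orbit, the energy is $\frac12(1-s^2)^2+h's^2-2\gamma s$ plus a constant, with $0\le h'\le h$ and $\gamma\ge0$. This decreases strictly on $[0,\sqrt{1-h}\,]$, so $r_n^2\ge1-h$. Letting the square grow and taking a pointwise convergent subsequence gives the solution.

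The phase has a local lift $\theta_n$ with $|\theta_n-S\arg n|\le S\pi/4$ and with jumps $|\delta_e|\le\pi/2$. Hence the winding number is $S$. Any pointwise limit of translates of $\phi$ to infinity is a solution on the whole lattice with bounded phase. By (\ref{current}), this phase is harmonic for the conductances $r_mr_n\sin\delta_e/\delta_e$, which are bounded above and below. Such a network on $\Z^2$ is recurrent, so its bounded harmonic functions are constant \cite{LP}. The modulus of the limit is then a positive solution of (\ref{stat}). Its infimum $R>0$ satisfies $(R^2-1)R\ge0$, so the modulus is identically $1$.
\end{Proof}

\begin{Theorem}\label{vortices}
Every vortex with the properties in Lemma \ref{exist} is coercive, and hence spectrally stable, in the following ranges:
$$
{\rm(a)}\ \ 0<\epsilon<\tfrac1{32},\qquad{\rm(b)}\ \ 0<\epsilon\le\tfrac1{36},\qquad{\rm(c)}\ \ 0<\epsilon\le\tfrac1{64}.
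$$
The on-site vortices have exactly one pair of imaginary eigenvalues with $1-8\epsilon\le|\lambda|\le1$, of negative Krein signature, and they obey the estimate of Theorem \ref{nonlinear}. The off-site vortex is stable in $Y$ for all time.
\end{Theorem}

\begin{Proof}
Condition (\ref{G}) holds in each case. We verify Lemma \ref{landau}, using $1-h\le r_mr_n\le1$ and $\inf_Ur_n^4\ge(1-h)^2$.

Call an edge of $U$ bad if its phase jump has $|\delta_e|=\pi/2$, and good otherwise. On a good edge, $j_e^2\le c_e\sin\delta_e\tan\delta_e$. We shall bound the good jumps away from $\pi/2$ and bypass each bad edge by a path of three good edges. Let $\nu_e$ be the number of these paths that use $e$, and let $R$ bound $\sum\nu_e/c_e$ along each path. The Cauchy--Schwarz inequality gives $\sum_{\rm bad}(\nabla_e\eta)^2\le R\,\mathcal C(\eta)$. This provides $\kappa$. Since $j_e^2\le1$, it also allows us to take
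$$
\Lambda=R+\sup_{\rm good}\ \sin\delta_e\tan\delta_e .
$$

(a) All jumps are at most $\pi/4$ and there are no bad edges. So $\Lambda=1/\sqrt2$, and $h\Lambda<\frac18<(1-h)^2$.

(b) Jumps inside $O$ are at most $\pi/4$. Consider the edge from $n=(x,\frac12)$ to $\bar n$, where $x\ge\frac32$. Its jump is $2\theta_n$, and the other three neighbours of $n$ lie in $O$. By (\ref{current}),
$$
r_n\sin2\theta_n\le3\sin(\pi/4-\theta_n).
$$
If $\theta_n\ge\pi/6$, the left side exceeds $0.81$ and the right side is less than $0.78$. So this jump is less than $\pi/3$, and only the four edges of the central plaquette are bad. Bypass each of them around the adjacent outer plaquette. These paths are edge-disjoint, and their jumps are at most $\pi/4$, $\pi/3$ and $\pi/4$. Therefore
$$
\Lambda\le\frac{2+2\sqrt2}{1-h}+\frac32<7,\qquad h\Lambda<\frac{63}{81}<(1-h)^2 .
$$

(c) The edge from $(1,0)$ to $(1,1)$ is bad. Any other edge in $O$ with a jump $\delta=\theta_m-\theta_n>0$ has an endpoint off both the axis and the diagonal. All neighbours of that endpoint lie in $O$. If the endpoint is $m$, then (\ref{current}) gives $r_n\sin\delta\le3\cos\theta_m\le3\cos\delta$. If it is $n$, then $r_m\sin\delta\le3\sin\theta_n\le3\cos\delta$. With $h\le\frac1{16}$ we get $\tan\delta<3.1$ and $1/\cos\delta<3.3$.

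Bypass the bad edge along $(1,0),(2,0),(2,1),(1,1)$, and use the symmetric images of this path for the other seven bad edges. The first edge of the path has zero jump and $\nu_e=2$, while the other two have $\nu_e=1$. Therefore
$$
\Lambda\le\frac{2+6.6}{1-h}+3.1<13,\qquad h\Lambda<\frac{208}{256}<(1-h)^2 .
$$
The remaining assertions follow from Theorems \ref{count} and \ref{nonlinear}.
\end{Proof}

Three further applications follow.

\begin{itemize}
\item {\em Dark solitons on $\Z$.} Let $\phi$ be real and satisfy (\ref{G}), as every configuration of \cite{PK} does for $\epsilon\le\frac1{18}$. If $N_0>0$, it is nonlinearly unstable by Theorem \ref{count} and Remark \ref{unstable}. If $N_0=0$, it is coercive, so Theorem \ref{nonlinear} applies.

To check coercivity, write $v=v^++iv^-$, so that $Q=\langle L_+v^+,v^+\rangle+\langle L_-v^-,v^-\rangle$. Impose $v^+=0$ and $L_-v^-=0$ on $U_0$. Since $L_-\phi=0$, these conditions express $z$ as a bounded linear function of $\xi$. They therefore define a subspace of $Y$ of codimension $2|U_0|$. On it, the first term of $Q$ controls $\|\rho\|^2$. The second term is (\ref{chain}), with $\inf c_{mm'}>0$, and it controls $\|\xi\|^2$.

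\item {\em Vortex lines and dark stripes.} Take a state with $N=0$ on $\Z^{d'}$ and extend it to $\Z^d$ as a constant in the new variables. Assume that (\ref{G}) holds for its cross-section with $h=2d\epsilon$. Then the extended state is spectrally stable.

Indeed, the Fourier transform in the new variables gives the fibres $\cL+\tau$, where $\tau=2\epsilon\sum_j(1-\cos k_j)\ge0$. Each fibre has the form $D-W_k$ with $\|W_k\|\le h$, and only this bound on $W$ was used in Lemma \ref{gap} and Theorem \ref{count}(ii). Since $\ind(\cL+\tau)\le2|U_0|$, every fibre has real spectrum. The fibres are norm continuous on a compact torus, so the full spectrum is the union of their spectra.

In $\Z^3$, the straight vortex lines of types (a) and (c) are thus spectrally stable for $\epsilon<\frac1{48}$ and $\epsilon\le\frac1{64}$, respectively. For type (b) all fibres are nonnegative, so the range $\epsilon\le\frac1{36}$ is unchanged.

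\item {\em Clusters of vortices.} Choose finitely many vortices of types (a)--(c), each possibly conjugated. If their centres are far enough apart, then for small $\epsilon$ there is a coercive solution with these cores. This accounts for the stability of well-separated pairs of the kind computed in \cite{BCK}. We verify the hypotheses of Theorem \ref{complex} with $k=0$, by superposition as in \cite{HO}.

Let $\epsilon\to0$ along a subsequence in Lemma \ref{exist}. This gives a single-vortex solution of the first equation in (\ref{XY}), with the bounds on its jumps found above. Write the jumps as $a+\nabla\eta$, where $a=S\nabla\arg n$ and $\eta$ is bounded. For large $|n|$ we have $a=O(|n|^{-1})$, and the divergence of $\sin a$ is $O(|n|^{-3})$. Moreover, $\sin(a+\nabla\eta)-\sin a=\gamma\nabla\eta$ with $0<\gamma_0\le\gamma\le1$. Test the equation with $\chi^2\eta$, where $\chi$ is a cutoff to a large annulus with fixed inner radius and with $\sum|\nabla\chi|^2$ bounded. The sum $X=\sum_e(\chi_m^2+\chi_n^2)(\nabla_e\eta)^2$ then satisfies $X\le C(1+\sqrt X)$, uniformly in the outer radius. So $\nabla\eta\in\ell^2$, and the jumps lie in $\ell^4$.

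Now add the phases of the chosen vortices, whose jumps we denote by $A_j$, and let the separation tend to infinity. We have
$$
\Big|\sin\sum_jA_j-\sum_j\sin A_j\Big|\le C\sum_{j\ne l}A_j^2|A_l| .
$$
The right side tends to zero in $\ell^2$, by dominated convergence. Each current $\sin A_j$ is divergence free on $U$, apart from the currents through the empty cores of the other vortices. These are $o(1)$ and have zero sum at each core. So the residual in (\ref{XY}) tends to zero in the dual of $H$.

The cosines of the total jumps are uniformly positive, except on the finitely many bad edges, where they are $o(1)$. The bypass argument shows that $K$ is uniformly coercive on $H$. The derivative of $\xi\mapsto\sin(\sum_jA_j+\xi)$ is uniformly Lipschitz on $\ell^2$. The inverse function theorem therefore gives an exact solution of (\ref{XY}) at distance $o(1)$ in $H$, for which $K$ is still coercive.
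\end{itemize}

To conclude, the count of \cite{PK} is the real one-dimensional case of a count that holds for complex dark states in every dimension. The empty sites carry the fast eigenvalues of negative Krein signature, and the instabilities are governed by the Hessian of the energy in the phases. This yields the spectral stability of the basic dark vortices in two and three dimensions on explicit ranges of the coupling. For dark solitons and planar vortices it also yields nonlinear stability over long times.

Several questions are not settled here. The thresholds in Theorem \ref{vortices} lie below the numerical ones, and we do not prove the oscillatory instability that is observed beyond the latter \cite{CJKL}. We do not address the uniqueness of the vortices or the existence of vortex rings. Finally, Theorem \ref{nonlinear} leaves open whether a state with empty sites can be stable for all time.

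\end{document}
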